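\documentclass[reqno, 10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lsm}{\lesssim}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\js}{\langle s\rangle}
\newcommand{\jx}{\langle \xi\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}

\title[Global solutions for Euler-Poisson]{A short construction of smooth global solutions for the two dimensional Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Euler-Poisson system models the electrons of a plasma with immobile ions. In two dimensions, Jang, Li and Zhang constructed smooth global solutions which approach a prescribed small Klein-Gordon wave at the rate $1/t$. We give a short proof of their theorem, under weaker assumptions on the final data. A Dirac operator turns the equations into a first order symmetric hyperbolic system, and the quadratic interaction of the free waves is removed by one convolution in time. No stationary phase analysis of that interaction, bilinear multiplier estimate or modified energy is needed.
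\end{abstract}

\maketitle

\section{Introduction}

Consider a gas of electrons moving through a fixed background of ions of constant density $n_0$, and ignore magnetic effects. The density $n$, the velocity $\mathbf u$ and the electric potential $\phi$ then obey the Euler-Poisson system
\begin{align}\label{EP}
\begin{cases}
\partial_t n+\nabla\cdot(n\mathbf u)=0,\\
m_e n\bigl(\partial_t\mathbf u+(\mathbf u\cdot\nabla)\mathbf u\bigr)+\nabla p(n)=en\nabla\phi,\\
\Delta\phi=4\pi e(n-n_0),
\end{cases}
\end{align}
where $e$ and $m_e$ are the charge and mass of an electron and $p(n)=An^\gamma$ is the pressure. We are interested in irrotational flows near the equilibrium $(n,\mathbf u)=(n_0,0)$.

Without the electric field, even small smooth perturbations can develop singularities, as shown by Sideris \cite{Si85} in 3D and Rammaha \cite{Ra89} in 2D. The field changes the linearized problem from a wave equation into a Klein-Gordon equation, whose solutions decay like $t^{-d/2}$ in dimension $d$. Guo \cite{Guo98} combined this decay with Shatah's normal form \cite{Sh85} to obtain global solutions for $d=3$.

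For $d=2$ the decay is not integrable in time. For quadratic Klein-Gordon equations with local nonlinearities this difficulty was overcome by Simon and Taflin \cite{ST93}, Ozawa, Tsutaya and Tsutsumi \cite{OTT96}, and Delort, Fang and Xue \cite{DFX04}; see also Hayashi and Naumkin \cite{HN09} for the final data problem. The system \eqref{EP} is both quasilinear and nonlocal. Jang, Li and Zhang \cite{JLZ} solved its final data problem, that is, they constructed the wave operators. The Cauchy problem was settled by Jang \cite{Jang12} for radial data, and in general by Ionescu and Pausader \cite{IP13} and by Li and Wu \cite{LW14}. The last two papers require a delicate analysis of cubic interactions, and they do not state the final data theorem.

The purpose of this paper is to give a short proof of the theorem of \cite{JLZ}. We keep the plan of that paper, which was inspired by Gustafson, Nakanishi and Tsai \cite{GNT07}. The solution is written as a free wave, plus a quadratic correction $\Phi$, plus a remainder. Once $\Phi$ is known to be $O(1/t)$ in Sobolev norms, the remainder is controlled by energy estimates alone. In \cite{JLZ} the bound for $\Phi$ comes from a long stationary phase analysis. The remainder is constructed by an iteration with time cutoffs, using modified energies for a second order system and two Gronwall lemmas. We replace both parts, in the following steps.

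\texttt{Step 1}. Reduction to first order. We factor $\square+1=(\partial_t-\cL)(\partial_t+\cL)$ with a Dirac operator $\cL$, chosen so that the nonlinearity contains the same factor $\partial_t-\cL$. Removing this factor leaves a symmetric hyperbolic system, whose energy is the plain $H^k$ norm. Adding unknowns so as to complete a constrained system to one of Dirac type is the idea of Picard's extended Maxwell system \cite{Pi84,PTW17}.

\texttt{Step 2}. Sharp estimate for $\Phi$. The quadratic Klein-Gordon phase never vanishes. This is the basis of the normal forms in \cite{Sh85,ST93,HN09}, where one divides by the phase and then estimates a bilinear operator. We use it only as a gap in the time frequencies of the source term. A function with such a gap has a primitive given by convolution with a rapidly decreasing kernel. This is the principle behind Bohr's inequality \cite{Bo35,Ho54}, and the same kind of kernel is used for gapped quantum systems \cite{BMNS12}. Thus $\Phi$ inherits the $1/t$ decay of its source, and the phase is never differentiated in the frequency variables.

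\texttt{Step 3}. Existence. We apply Friedrichs' classical frequency truncation (see \cite[Chapter 4]{BCD11}) and solve backwards from a large time. One energy inequality gives a uniform bound, and compactness gives the solution.

\texttt{Step 4}. Uniqueness. This follows from an $L^2$ estimate for the difference of two solutions.

We have not seen the devices of Steps 1 and 2 applied to this problem before. Apart from Sobolev inequalities and elementary functional analysis, the only result we quote is the linear dispersive estimate \eqref{disp}.

\medskip
\noindent\textbf{Organization of the paper}. Section \ref{sec_ref} contains the Klein-Gordon formulation and the main results. Steps 1--4 are carried out in Sections \ref{sec_red}--\ref{sec_uni} respectively.

\section{Reformulation and main results}\label{sec_ref}

All unknowns and data are real valued and $x\in\R^2$. We write $\jt=(1+|t|^2)^{1/2}$, $\square=\partial_t^2-\Delta$, $\Lambda=(1-\Delta)^{1/2}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The operator $R=\nabla\Delta^{-1}\nabla\cdot$ is bounded on every $H^\ell$.

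As in \cite{JLZ}, take $\gamma=3$ and normalize the physical constants. In terms of the rescaled density perturbation $u$, velocity $\vv$ and field $\EE$, an irrotational solution of \eqref{EP} satisfies
\begin{align}\label{EP2}
\begin{cases}
\partial_t u+\nabla\cdot\vv+\nabla\cdot(u\vv)=0,\\
\partial_t\vv+\nabla u+(\vv\cdot\nabla)\vv+u\nabla u=\EE,\\
\nabla\cdot\EE=u,\qquad \nabla^\perp\cdot\EE=\nabla^\perp\cdot\vv=0.
\end{cases}
\end{align}
Differentiating in time and eliminating $\EE$ gives, for $U=(u,\vv)$, the system
\begin{align}\label{KG}
(\square+1)U=G(U),
\end{align}
where $G=(G_1,G_2)$ and
\begin{align*}
G_1(U)&=\nabla\cdot\bigl((\vv\cdot\nabla)\vv+u\nabla u\bigr)-\partial_t\nabla\cdot(u\vv),\\
G_2(U)&=\nabla\nabla\cdot(u\vv)-\partial_t\bigl((\vv\cdot\nabla)\vv+u\nabla u\bigr)-R(u\vv).
\end{align*}
Given final data $f=(f_1,f_2)$ and $g=(g_1,g_2)$ with values in $\R\times\R^2$, let
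\begin{align*}
h(t)=\cos(t\Lambda)f+\frac{\sin(t\Lambda)}{\Lambda}g .
\end{align*}
The final data problem is the equation
\begin{align}\label{main}
U(t)=h(t)+\int_\infty^t\frac{\sin((t-s)\Lambda)}{\Lambda}G(U)(s)\,ds,
\end{align}
with the integral understood as the limit of $\int_T^t$ as $T\to\infty$. Every solution of \eqref{main} solves \eqref{KG}. As in \cite{JLZ}, no irrotationality or compatibility condition is imposed on $f$ and $g$.

\begin{thm}\label{thm_main}
There is an absolute constant $\delta>0$, and for each integer $k\ge3$ there are $\epsilon_0,C>0$, with the following property. If
\begin{align}\label{data}
\|f\|_{W^{k+9,1}}+\|g\|_{W^{k+9,1}}\le\epsilon<\epsilon_0,
\end{align}
then \eqref{main} has a global solution $U=h+z$ with
\begin{align}\label{bound}
\sup_{t\ge0}\,\jt\bigl(\|z(t)\|_{H^k}+\|\partial_tz(t)\|_{H^{k-1}}\bigr)\le C\epsilon^2 .
\end{align}
For $k\ge 5$ it is a classical solution of \eqref{KG}. It is the only solution of \eqref{main}, and even the only distributional solution of \eqref{KG} on $t>0$, such that
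\begin{align}\label{class}
\sup_{t\ge0}\,\jt\|U(t)-h(t)\|_{H^2}\le\delta .
\end{align}
\end{thm}

This contains the main theorem of \cite{JLZ}.

\begin{cor}[{\cite[Theorem 2.1]{JLZ}}]\label{cor_JLZ}
Let $m\ge0$ be an integer and suppose that\footnote{The parentheses in \eqref{JLZdata} are omitted in the statement in \cite{JLZ}. They are present in Theorem 4.1 there, the estimate for which this hypothesis is made.}
\begin{align}\label{JLZdata}
\sup_{\xi\in\R^2}\jx^{m+24}\sum_{|\alpha|\le2}\Bigl(|\partial_\xi^\alpha\widehat{f^0}(\xi)|+|\partial_\xi^\alpha\widehat{g^0}(\xi)|\Bigr)<\infty .
\end{align}
Let $(f,g)=\epsilon(f^0,g^0)$. For all small $\epsilon>0$, \eqref{main} has a global classical solution $U=h+z$, unique in the class \eqref{class}, and
\begin{align}\label{JLZbound}
\sup_{t\ge0}\,\jt\|z(t)\|_{H^m}\lsm\epsilon .
\end{align}
\end{cor}

\begin{proof}
By Plancherel's theorem, $\langle x\rangle^2\partial^\beta(f^0,g^0)\in L^2$ for $|\beta|\le m+22$. Hence $f^0,g^0\in W^{m+22,1}$ by Cauchy-Schwarz. Apply Theorem \ref{thm_main} with $k=m+13$.
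\end{proof}

\begin{rem}
For $m\ge2$ and small $\epsilon$, \eqref{JLZbound} implies \eqref{class}, so the solution is unique among all those satisfying \eqref{JLZbound}. For $m=0,1$, uniqueness has to be read within a class of more regular solutions. Indeed \cite{JLZ} speaks of classical solutions, and $(\vv\cdot\nabla)\vv$ is not even defined for $\vv\in L^2$. We use the class \eqref{class} and make no claim about solutions outside it.
\end{rem}

\begin{rem}
When the final data satisfy the constraints of the linearization of \eqref{EP2}, the solution solves \eqref{EP2} itself. See Remark \ref{rem_phys}.
\end{rem}

From now on we assume \eqref{data} with $\epsilon\le1$. Implicit constants may depend on $k$. The inner product of $H^\ell$ is $(a,b)_\ell=\sum_{|\alpha|\le\ell}\int\partial^\alpha a\cdot\partial^\alpha b\,dx$.

\section{Reduction of the problem to a first order system}\label{sec_red}

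On functions with values in $\R\times\R^2\times\R=\R^4$ define
\begin{align*}
\cD(a,\mathbf b,c)=\bigl(\nabla\cdot\mathbf b,\ \nabla a+\nabla^\perp c,\ \nabla^\perp\cdot\mathbf b\bigr).
\end{align*}
This operator is skew-adjoint. Since $\nabla\nabla\cdot+\nabla^\perp\nabla^\perp\cdot=\Delta$ on vector fields, $\cD^2=\Delta$. For $Y=(X,P)$ with values in $\R^4\times\R^4$ put
\begin{align*}
\cL Y=(\cD X-P,\ X-\cD P).
\end{align*}
Then $\cL$ is skew-adjoint and $\cL^2=\Delta-1$. Therefore
\begin{align}\label{factor}
(\partial_t-\cL)(\partial_t+\cL)=\square+1,\qquad
e^{t\cL}=\cos(t\Lambda)+\frac{\sin(t\Lambda)}{\Lambda}\cL,
\end{align}
and $e^{t\cL}$ is unitary on every $H^\ell$.

Let $\Pi Y$ denote the first three components of $Y$. If $\Pi Y=(u,\vv)$ and $\Pi\tilde Y=(\tilde u,\tilde\vv)$, define the bilinear expression $Q(Y,\tilde Y)=-(N,M)$ by
\begin{align*}
N&=\bigl(\vv\cdot\nabla\tilde u+u\nabla\cdot\tilde\vv,\ (\vv\cdot\nabla)\tilde\vv+u\nabla\tilde u,\ 0\bigr),\\
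M&=\bigl(0,\ R(u\tilde\vv),\ 0\bigr).
\end{align*}
Since $Q$ depends only on $\Pi Y$ and $\Pi\tilde Y$, we also allow $\R^3$-valued arguments. The first four components of $(\partial_t-\cL)Q$ are $\cD N-\partial_tN-M$. Comparing with the definition of $G$, we find
\begin{align}\label{key}
\Pi(\partial_t-\cL)Q(U,U)=G(U)\qquad\text{for every }U=(u,\vv).
\end{align}
By \eqref{factor} and \eqref{key}, if $Y$ solves
\begin{align}\label{first}
(\partial_t+\cL)Y=Q(Y,Y),
\end{align}
then $U=\Pi Y$ solves \eqref{KG}. We shall work with \eqref{first}.

The system \eqref{first} is symmetric hyperbolic. Indeed, the first three components of $N$ are $\sum_{j=1}^2A_j(Y)\partial_j\Pi\tilde Y$, where
\begin{align*}
A_j(Y)=\begin{pmatrix}v_j&u\,\mathbf e_j^{T}\\ u\,\mathbf e_j&v_jI_2\end{pmatrix}
\end{align*}
is symmetric. Thus it satisfies the usual energy estimates. It is convenient to state them in the sum space $S^\ell=H^\ell+W^{\ell,\infty}$, with norm
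$\|a\|_{S^\ell}=\inf\{\|a_1\|_{H^\ell}+\|a_2\|_{W^{\ell,\infty}}:a=a_1+a_2\}$.

\begin{lem}\label{lem_Q}
We have
\begin{align}
\|Q(Y,w)\|_{H^\ell}&\lsm\min\bigl\{\|Y\|_{S^\ell}\|w\|_{H^{\ell+1}},\ \|Y\|_{H^\ell}\|w\|_{S^{\ell+1}}\bigr\},&&\ell\ge2,\label{Q1}\\
|(Q(Y,w),w)_0|&\lsm\|Y\|_{W^{1,\infty}}\|w\|_{L^2}^2,&&\Pi w\in H^1,\label{Q2}\\
|(Q(Y,w),w)_k|&\lsm\|Y\|_{S^k}\|w\|_{H^k}^2,&&w\in H^{k+1}.\label{Q3}
\end{align}
\end{lem}

\begin{proof}
For $\ell\ge2$ and $|\beta|+|\gamma|\le\ell$,
\begin{align}\label{prod}
\|\partial^\beta a\,\partial^\gamma b\|_{L^2}\lsm\|a\|_{S^\ell}\|b\|_{H^\ell}.
\end{align}
This is clear for $a\in W^{\ell,\infty}$. For $a\in H^\ell$, use $H^2\subset L^\infty$ if $\beta=0$ or $\gamma=0$, and $H^1\subset L^4$ otherwise. The Leibniz rule and the boundedness of $R$ now give \eqref{Q1}. They also bound the contribution of $M$ to \eqref{Q2} and \eqref{Q3}.

For the contribution of $N$, the symmetry of $A_j$ gives
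\begin{align*}
\int A_j\partial_jV\cdot V\,dx=-\frac12\int(\partial_jA_j)V\cdot V\,dx .
\end{align*}
With $V=\Pi w$ this proves \eqref{Q2}. With $V=\partial^\alpha\Pi w$, $|\alpha|\le k$, it bounds the terms of \eqref{Q3} in which no derivative falls on $A_j$, because $S^k\subset W^{1,\infty}$. The other terms are bounded by \eqref{prod} with $\ell=k-1$, $a=\nabla Y$ and $b=\nabla w$.
\end{proof}

Next we lift the free wave $h$. Let $X_0=(f,0)$ and
\begin{align*}
\Psi_0=\bigl(X_0,\ \cD X_0+(g,0)\bigr),\qquad \Psi(t)=e^{-t\cL}\Psi_0 .
\end{align*}
Then $\Pi\Psi_0=f$ and $-\Pi\cL\Psi_0=g$, so $\Pi\Psi=h$ by \eqref{factor}. We recall the classical dispersive estimate in $\R^2$ (see \cite{MSW80} or \cite[Section 2.5]{NS11}):
\begin{align}\label{disp}
\|e^{it\Lambda}\varphi\|_{L^\infty}\lsm\jt^{-1}\|\varphi\|_{W^{3,1}},\qquad t\in\R .
\end{align}
By \eqref{data}, $\|\Psi_0\|_{W^{k+8,1}}\lsm\epsilon$. Since $\Lambda^{-1}$ is bounded on $L^1$ and $W^{1,1}\subset L^2$, we obtain from \eqref{factor} and \eqref{disp}
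\begin{align}\label{Psi}
\jt\|\Psi(t)\|_{W^{k+4,\infty}}+\|\Psi(t)\|_{H^{k+7}}\lsm\epsilon,\qquad t\in\R .
\end{align}
Set $F=Q(\Psi,\Psi)$. By \eqref{Q1}, $F$ and $\partial_tF$ are bounded and continuous with values in $H^{k+4}$, and
\begin{align}\label{F}
\|F(t)\|_{H^{k+4}}\lsm\epsilon^2\jt^{-1},\qquad t\in\R .
\end{align}

\section{Sharp estimate for $\Phi$}\label{sec_phi}

The bound \eqref{F} is not integrable in time. Nevertheless $F$ generates a correction which decays just as fast as $F$.

\begin{prop}\label{prop_Phi}
There is $\Phi\in C^1(\R;H^{k+1})$ such that
\begin{align*}
(\partial_t+\cL)\Phi=F,\qquad \|\Phi(t)\|_{H^{k+1}}\lsm\epsilon^2\jt^{-1}.
\end{align*}
\end{prop}

We need only one fact about the phase.

\begin{lem}\label{lem_gap}
For all $\xi,\eta\in\R^2$ and all choices of signs,
\begin{align*}
\bigl|\jx\pm\langle\eta\rangle\pm\langle\xi-\eta\rangle\bigr|\ge\frac1{2\jx}.
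\end{align*}
\end{lem}

\begin{proof}
Note that $\langle\eta\rangle$ is the length of $(1,\eta)\in\R^3$. By the triangle inequality,
\begin{align*}
\langle\eta\rangle+\langle\xi-\eta\rangle&\ge\sqrt{4+|\xi|^2}\ge\jx+\frac1{\jx},\\
\bigl|\langle\eta\rangle-\langle\xi-\eta\rangle\bigr|&\le|\xi|\le\jx-\frac1{2\jx}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_Phi}]
Fix a real Schwartz function $\rho$ on $\R$ with
\begin{align*}
\int\rho(r)\,dr=1,\qquad\int\rho(r)e^{ir\tau}\,dr=0\quad\text{for }|\tau|\ge\tfrac12,
\end{align*}
and let $K(r)=\int_{-\infty}^r\rho-\mathbf 1_{\{r>0\}}$. Then $|K(r)|\lsm\langle r\rangle^{-3}$, and $K'$ is $\rho$ minus the Dirac mass at $0$. Define
\begin{align}\label{Phidef}
\Phi(t)=\int_\R K(s/\Lambda)\,e^{s\cL}F(t+s)\,ds,
\end{align}
where $K(s/\Lambda)$ is the Fourier multiplier with symbol $K(s/\jx)$. This symbol is $O(\jx^3\js^{-3})$. Hence $\Phi\in C^1(\R;H^{k+1})$, and by \eqref{F} and $\jt\le2\js\langle t+s\rangle$,
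\begin{align*}
\|\Phi(t)\|_{H^{k+1}}\lsm\int_\R\frac{\|F(t+s)\|_{H^{k+4}}}{\js^3}\,ds
\lsm\frac{\epsilon^2}{\jt}\int_\R\frac{ds}{\js^2}\lsm\frac{\epsilon^2}{\jt}.
\end{align*}
Integrating by parts in $s$, we get
\begin{align*}
(\partial_t+\cL)\Phi(t)&=\int_\R K(s/\Lambda)\,\partial_s\bigl(e^{s\cL}F(t+s)\bigr)\,ds\\
&=F(t)-\int_\R\Lambda^{-1}\rho(s/\Lambda)\,e^{s\cL}F(t+s)\,ds .
\end{align*}
It remains to see that the last integral vanishes. By \eqref{factor}, $\widehat\Psi(s,\eta)=\sum_\pm e^{\pm is\langle\eta\rangle}\psi_\pm(\eta)$ with $\langle\eta\rangle\psi_\pm\in L^2$. So for fixed $t$ and $\xi\ne0$, the Fourier transform of $e^{s\cL}F(t+s)$ at $\xi$ is a finite sum of terms
\begin{align*}
\int_{\R^2}e^{is\omega(\eta)}a(\eta)\,d\eta,\qquad\omega(\eta)=\pm\jx\pm\langle\eta\rangle\pm\langle\xi-\eta\rangle .
\end{align*}
Here $a$ does not depend on $s$, and $a\in L^1$ by Cauchy-Schwarz. By Fubini's theorem we may integrate in $s$ first, and
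\begin{align*}
\int_\R\jx^{-1}\rho(s/\jx)e^{is\omega}\,ds=\int_\R\rho(r)e^{ir\jx\omega}\,dr=0,
\end{align*}
because $|\jx\omega|\ge\frac12$ by Lemma \ref{lem_gap}.
\end{proof}

\section{Energy estimates and existence of the smooth solution}\label{sec_exist}

We look for a solution of \eqref{first} of the form $Y=B+w$, where $B=\Psi+\Phi$. By \eqref{Psi} and Proposition \ref{prop_Phi}, $\|B(t)\|_{S^{k+1}}\lsm\epsilon\jt^{-1}$ and $(\partial_t+\cL)B=F$. The equation for $w$ is therefore
\begin{align}\label{weq}
(\partial_t+\cL)w=\cN(t,w):=Q(B+w,B+w)-F .
\end{align}
By bilinearity,
\begin{align*}
\cN(t,w)=Q(B+w,w)+Q(w,B)+Q(B,\Phi)+Q(\Phi,\Psi).
\end{align*}
Suppose that $w\in H^{k+1}$ and
\begin{align}\label{boot}
\|w\|_{H^k}\le\epsilon^2\jt^{-1}.
\end{align}
By \eqref{Q1}, the last three terms of $\cN$ are $O(\epsilon^3\jt^{-2})$ in $H^k$, and the first is $O(\epsilon^3\jt^{-2})$ in $H^{k-1}$. Using \eqref{Q3} for the first term, we conclude that
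\begin{align}\label{energy}
|(\cN(t,w),w)_k|\lsm\epsilon^5\jt^{-3},\qquad\|\cN(t,w)\|_{H^{k-1}}\lsm\epsilon^3\jt^{-2}.
\end{align}

Let $J_n$ be the Fourier projection onto $\{|\xi|\le n\}$, and consider
\begin{align}\label{approx}
(\partial_t+\cL)w_n=J_n\cN(t,w_n),\qquad w_n(n)=0 .
\end{align}
This is an ordinary differential equation in the Hilbert space $J_nH^k$. Its vector field is a quadratic polynomial in $w_n$ with coefficients continuous in $t$. We solve it backwards from $t=n$. Since $\cL$ is skew-adjoint and $J_nw_n=w_n$,
\begin{align*}
\frac{d}{dt}\|w_n\|_{H^k}^2=2(\cN(t,w_n),w_n)_k .
\end{align*}
If $t\ge0$ and $w_n$ satisfies \eqref{boot} at all times in $[t,n]$, then \eqref{energy} gives
\begin{align*}
\|w_n(t)\|_{H^k}^2\lsm\epsilon^5\int_t^\infty\js^{-3}\,ds\lsm\epsilon^5\jt^{-2},
\end{align*}
with a constant independent of $n$. For small $\epsilon$ this is strictly better than \eqref{boot}. By continuity, $w_n$ exists and satisfies \eqref{boot} on all of $[0,n]$.

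By \eqref{energy} and \eqref{approx}, $\partial_tw_n$ is bounded in $H^{k-1}$ uniformly in $n$ and $t$. By the theorems of Rellich and Arzel\`a-Ascoli, a subsequence of $w_n$ converges in $C([0,T];H^{k-1}(\{|x|<T\}))$ for every $T$. The limit $w$ satisfies \eqref{boot} for all $t\ge0$ and is Lipschitz with values in $H^{k-1}$. For each $t$, the products occurring in $\cN(t,w_n)$ converge in $L^2_{\mathrm{loc}}$ and are bounded in $L^2$, so they converge weakly in $L^2$. Since $R$ is bounded and $J_n\to I$ strongly, $J_n\cN(t,w_n)\rightharpoonup\cN(t,w)$. By dominated convergence in $t$, $w$ solves \eqref{weq}.

Thus $Y=\Psi+\Phi+w$ solves \eqref{first}, and $U=\Pi Y=h+z$ solves \eqref{KG}, where $z=\Pi(\Phi+w)$. The bound for $z$ in \eqref{bound} follows from Proposition \ref{prop_Phi} and \eqref{boot}. The bound for $\partial_tz$ follows from $\partial_t(\Phi+w)=-\cL(\Phi+w)+Q(Y,Y)$ and \eqref{Q1}. The equation also gives $\partial_t^jY\in C([0,\infty);H^{k-1-j})$ for $j=0,1,2$, so $U\in C^2$ if $k\ge5$. Finally, Duhamel's formula for $(\square+1)z=G(U)$ reads
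\begin{align*}
z(t)-\int_T^t\frac{\sin((t-s)\Lambda)}{\Lambda}G(U)(s)\,ds
=\cos((t-T)\Lambda)z(T)+\frac{\sin((t-T)\Lambda)}{\Lambda}\partial_tz(T).
\end{align*}
By \eqref{bound} the right side tends to $0$ in $H^k$ as $T\to\infty$. This proves \eqref{main}, and with it the existence part of Theorem \ref{thm_main}.

\begin{rem}\label{rem_phys}
Let $\mathcal C$ be the closed subspace of $L^2$ consisting of all $Y=((u,\vv,0),(0,\EE,0))$ that satisfy the last line of \eqref{EP2}. For $Y\in\mathcal C\cap H^2$,
\begin{align*}
\cL Y&=\bigl((\nabla\cdot\vv,\ \nabla u-\EE,\ 0),\ (0,\vv,0)\bigr),\\
Q(Y,Y)&=-\bigl((\nabla\cdot(u\vv),\ \tfrac12\nabla(u^2+|\vv|^2),\ 0),\ (0,R(u\vv),0)\bigr),
\end{align*}
and both lie in $\mathcal C$. The multipliers $J_n$ and $K(s/\Lambda)$ preserve $\mathcal C$ as well. So if $\Psi_0\in\mathcal C$, the whole construction takes place in $\mathcal C$, and the first three components of \eqref{first} are the evolution equations in \eqref{EP2}. The condition $\Psi_0\in\mathcal C$ means that
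\begin{align*}
g_1=-\nabla\cdot f_2,\qquad\nabla\cdot g_2=(1-\Delta)f_1,\qquad\nabla^\perp\cdot f_2=\nabla^\perp\cdot g_2=0 .
\end{align*}
\end{rem}

\section{Uniqueness}\label{sec_uni}

In this section all implicit constants are absolute. Let $\delta>0$ be a small constant to be fixed below. By \eqref{Psi} and \eqref{bound}, we can decrease $\epsilon_0$ so that the solution $U$ just constructed satisfies \eqref{class} and $\|U(t)\|_{W^{1,\infty}}\le\delta\jt^{-1}$. Let $\tilde U$ be another distributional solution of \eqref{KG} satisfying \eqref{class}. Put $V=\tilde U-U$, so that $\|V(t)\|_{H^2}\le2\delta\jt^{-1}$, and
\begin{align*}
\Theta=Q(\tilde U,\tilde U)-Q(U,U)=Q(U,V)+Q(V,U)+Q(V,V).
\end{align*}
In two dimensions, both $\|V\|_{L^\infty}^2$ and $\|V\|_{H^1}^2$ are bounded by a multiple of $\|V\|_{L^2}\|V\|_{H^2}$. Hence
\begin{align}\label{low}
\|Q(V,U)+Q(V,V)\|_{L^2}\lsm\|V\|_{L^2}\|U\|_{W^{1,\infty}}+\|V\|_{L^\infty}\|V\|_{H^1}\lsm\frac{\delta}{\jt}\|V\|_{L^2}.
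\end{align}
Also $\|Q(U,V)\|_{L^2}\lsm\|U\|_{L^\infty}\|V\|_{H^1}$, so $\|\Theta(t)\|_{L^2}\lsm\delta^2\jt^{-2}$. We may therefore define
\begin{align*}
Z(t)=-\int_t^\infty e^{(s-t)\cL}\Theta(s)\,ds .
\end{align*}
It satisfies $(\partial_t+\cL)Z=\Theta$ and $\mu:=\sup_{t\ge0}\jt\|Z(t)\|_{L^2}<\infty$.

We claim that $\Pi Z=V$. By \eqref{factor} and \eqref{key}, $q=\Pi Z-V$ solves $(\square+1)q=0$. Thus $\widehat q(t,\xi)=a(\xi)e^{it\jx}+b(\xi)e^{-it\jx}$, and the mean of $|\widehat q(t,\xi)|^2$ over $T\le t\le2T$ tends to $|a(\xi)|^2+|b(\xi)|^2$ as $T\to\infty$. Since $\|q(t)\|_{L^2}\to0$, Fatou's lemma gives $a=b=0$, which proves the claim.

In particular $Q(U,V)=Q(U,Z)$ and $\|V\|_{L^2}\le\|Z\|_{L^2}$. The function $e^{t\cL}Z$ is absolutely continuous in $L^2$ with derivative $e^{t\cL}\Theta$. So \eqref{Q2} and \eqref{low} yield
\begin{align*}
\|Z(t)\|_{L^2}^2=-2\int_t^\infty(\Theta,Z)_0\,ds\lsm\int_t^\infty\frac{\delta}{\js}\|Z(s)\|_{L^2}^2\,ds\lsm\frac{\delta\mu^2}{\jt^2}.
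\end{align*}
Hence $\mu^2\lsm\delta\mu^2$. If $\delta$ is a sufficiently small absolute constant, then $\mu=0$ and $\tilde U=U$. The proof of Theorem \ref{thm_main} is complete. \qed

\begin{thebibliography}{99}

\bibitem{BMNS12} S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, \emph{Automorphic equivalence within gapped phases of quantum lattice systems}, Comm. Math. Phys. 309 (2012), 835--871.

\bibitem{BCD11} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{Bo35} H. Bohr, \emph{Ein allgemeiner Satz \"uber die Integration eines trigonometrischen Polynoms}, Prace Mat.-Fiz. 43 (1935), 273--288.

\bibitem{DFX04} J.-M. Delort, D. Fang and R. Xue, \emph{Global existence of small solutions for quadratic quasilinear Klein-Gordon systems in two space dimensions}, J. Funct. Anal. 211 (2004), 288--323.

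\bibitem{Guo98} Y. Guo, \emph{Smooth irrotational flows in the large to the Euler-Poisson system in $\R^{3+1}$}, Comm. Math. Phys. 195 (1998), 249--265.

\bibitem{GNT07} S. Gustafson, K. Nakanishi and T.-P. Tsai, \emph{Global dispersive solutions for the Gross-Pitaevskii equation in two and three dimensions}, Ann. Henri Poincar\'e 8 (2007), 1303--1331.

\bibitem{HN09} N. Hayashi and P. I. Naumkin, \emph{Wave operators to a quadratic nonlinear Klein-Gordon equation in two space dimensions}, Nonlinear Anal. 71 (2009), 3826--3833.

\bibitem{Ho54} L. H\"ormander, \emph{A new proof and a generalization of an inequality of Bohr}, Math. Scand. 2 (1954), 33--45.

\bibitem{IP13} A. D. Ionescu and B. Pausader, \emph{The Euler-Poisson system in 2D: global stability of the constant equilibrium solution}, Int. Math. Res. Not. 2013, 761--826; arXiv:1110.0798.

\bibitem{Jang12} J. Jang, \emph{The two-dimensional Euler-Poisson system with spherical symmetry}, J. Math. Phys. 53 (2012), 023701.

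\bibitem{JLZ} J. Jang, D. Li and X. Zhang, \emph{Smooth global solutions for the two-dimensional Euler Poisson system}, Forum Math. 26 (2014), 645--701. Numbering refers to arXiv:1109.3882.

\bibitem{LW14} D. Li and Y. Wu, \emph{The Cauchy problem for the two dimensional Euler-Poisson system}, J. Eur. Math. Soc. 16 (2014), 2211--2266; arXiv:1109.5980.

\bibitem{MSW80} B. Marshall, W. Strauss and S. Wainger, \emph{$L^p$--$L^q$ estimates for the Klein-Gordon equation}, J. Math. Pures Appl. 59 (1980), 417--440.

\bibitem{NS11} K. Nakanishi and W. Schlag, \emph{Invariant Manifolds and Dispersive Hamiltonian Evolution Equations}, European Mathematical Society, 2011.

\bibitem{OTT96} T. Ozawa, K. Tsutaya and Y. Tsutsumi, \emph{Global existence and asymptotic behavior of solutions for the Klein-Gordon equations with quadratic nonlinearity in two space dimensions}, Math. Z. 222 (1996), 341--362.

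\bibitem{Pi84} R. Picard, \emph{On the low frequency asymptotics in electromagnetic theory}, J. Reine Angew. Math. 354 (1984), 50--73.

\bibitem{PTW17} R. Picard, S. Trostorff and M. Waurick, \emph{On a connection between the Maxwell system, the extended Maxwell system, the Dirac operator and gravito-electromagnetism}, Math. Methods Appl. Sci. 40 (2017), 415--434; arXiv:1406.2915.

\bibitem{Ra89} M. A. Rammaha, \emph{Formation of singularities in compressible fluids in two-space dimensions}, Proc. Amer. Math. Soc. 107 (1989), 705--714.

\bibitem{Sh85} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein-Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem{Si85} T. C. Sideris, \emph{Formation of singularities in three-dimensional compressible fluids}, Comm. Math. Phys. 101 (1985), 475--485.

\bibitem{ST93} J. C. H. Simon and E. Taflin, \emph{The Cauchy problem for non-linear Klein-Gordon equations}, Comm. Math. Phys. 152 (1993), 433--478.

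\end{thebibliography}

\end{document}
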